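\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lcp}{lcp}

\title{Critical exponents of balanced words\\ over three and four letters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rampersad, Shallit, and Vandomme found a ternary balanced word with critical
exponent $2+\sqrt{2}/2$, proved that this value is optimal, and found a
quaternary balanced word with critical exponent $(5+\sqrt{5})/4$.  We derive
all three results from one elementary lemma, using no earlier theorem on
repetitions and no machine computation.  The same lemma gives a short proof
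that the quaternary value is optimal too.
\end{abstract}

\section{Introduction}
A word is \emph{balanced} if no letter occurs at least two more times in one
factor than in another factor of the same length.  The \emph{critical
exponent} $E(x)$ of an infinite word $x$ measures how repetitive its factors
can be.  The aperiodic balanced binary words are the Sturmian words
\cite{BS02}, and their critical exponents are known from the work of Mignosi
and Pirillo \cite{MP92}, Damanik and Lenz \cite{DL02}, and Justin and Pirillo
\cite{JP01}.  Rampersad, Shallit, and Vandomme \cite{RSV19} began the study
of larger alphabets.  They defined balanced words $x_3$ and $x_4$ over $3$
and $4$ letters and proved that
\[
E(x_3)=2+\frac{\sqrt2}{2}\quad\text{and}\quad E(x_4)=1+\frac{\phi}{2},
\qquad\text{where }\phi=\frac{1+\sqrt5}{2}.
\]
They also proved that no ternary balanced word has a smaller critical
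exponent than $x_3$.

Their proof uses the classification of the roots of squares in Sturmian words
and the exact powers of these roots \cite{DL02,JP01}.  For $x_4$ it uses the
critical exponent of the Fibonacci word \cite{MP92}, Saari's theorem on least
periods \cite{Saa08}, the Fine--Wilf theorem, and a case analysis of
non-minimal periods.  There are also machine proofs, using Walnut, of the
values $E(x_4)$ \cite{RSV19} and $E(x_3)$ \cite{BS19}.  Dolce,
Dvo\v{r}\'akov\'a, and Pelantov\'a \cite{DDP23} later gave a general method.
It combines a formula for the critical exponent in terms of bispecial factors
and return words with the description \cite{DMP20} of the bispecial factors,
return words, and derived sequences of Sturmian words.  Dvo\v{r}\'akov\'a,
Opo\v{c}ensk\'a, and Pelantov\'a \cite{DOP23} built on it an algorithm that
minimizes the asymptotic critical exponent.

In this paper we replace all of these tools by Lemma~\ref{lem:main}, whose
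proof desubstitutes a repetition for as long as possible.  The lemma treats
all periods alike, minimal or not, and leaves only parity checks to be done.
Optimality over $3$ letters then comes from comparing three repetitions,
without determining the slope of the underlying Sturmian word.  The
computations of $E(x_3)$ and $E(x_4)$ use nothing beyond the definitions.
For optimality we use, as \cite{RSV19} does, the standard description of
balanced words recalled in Section~\ref{sec:construct}.

The closest earlier work is \cite{DDP23}: Lemma~\ref{lem:main} can be viewed
as a direct route to the information obtained there from bispecial factors
and derived sequences.  Tracing repetitions back through a morphism is an old
idea, developed systematically by Krieger \cite{Kri07}.  The decomposition of
Sturmian words in Section~\ref{sec:prelim} is classical, and
inequality~\eqref{eq:lcp} is a form of the well-known near-commutativity of
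standard pairs (see \cite{BS02}).  The observation that the Fibonacci
morphism preserves common divisors of letter counts, which we need for $x_4$,
was used for the same purpose by Dvo\v{r}\'akov\'a and Pelantov\'a
\cite{DP22}.

\section{Preliminaries}\label{sec:prelim}
We write $|w|$ for the length of a word $w$ and $|w|_a$ for the number of
$a$'s in it.  Words of the form $uv$ and $vu$ are \emph{conjugate}.  The
length of the longest common prefix of infinite words $X$ and $Y$ is
$\lcp(X,Y)$.

\begin{definition}
A \emph{repetition} in an infinite word $x$ is a factor $rt$, where $r$ is
non-empty and $t$ is a prefix of $rt$.  It has \emph{root} $r$, \emph{period}
$|r|$, \emph{overhang} $t$, and \emph{exponent} $1+|t|/|r|$.  The supremum of
the exponents of all repetitions in $x$ is $E(x)$.
\end{definition}

Thus $x$ has a repetition with root $r$ and overhang of length $n$ if and
only if it has a suffix $rY$ with $\lcp(rY,Y)\ge n$.

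\begin{definition}
Given positive integers $d_1,d_2,\ldots$, put
\[
s_0=0,\qquad s_1=0^{d_1-1}1,\qquad s_j=s_{j-1}^{d_j}s_{j-2}\quad(j\ge2).
\]
The limit $c(d_1,d_2,\ldots)$ of these words is the \emph{characteristic
Sturmian word} of slope $[0,d_1,d_2,\ldots]$.
\end{definition}

We use the two morphisms
\[
\rho\colon 0\mapsto0,\ 1\mapsto01\qquad\text{and}\qquad
\sigma\colon 0\mapsto01,\ 1\mapsto0.
\]
Applying them to the words $s_j$ shows that
\begin{align*}
c(d_1,d_2,d_3,\ldots)&=\rho\bigl(c(d_1-1,d_2,d_3,\ldots)\bigr)
   \qquad\text{if }d_1\ge3,\\
c(2,d_2,d_3,\ldots)&=\sigma\bigl(c(d_2+1,d_3,\ldots)\bigr).
\end{align*}
Fix a characteristic word $c$ with $d_1\ge2$.  By iterating these identities
we obtain characteristic words $w_0=c,w_1,w_2,\ldots$ and morphisms
$h_k\in\{\rho,\sigma\}$ such that $w_{k-1}=h_k(w_k)$.  Infinitely many of the
$h_k$ equal $\sigma$.  Each $w_k$ is a concatenation of the words $0$ and
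$01$ in which both are used.  Hence \emph{$w_k$ contains $00$ and $1$, and
every $1$ in $w_k$ is preceded by $0$}.

Let $\mu_k=h_1\circ\cdots\circ h_k$, so that $c=\mu_k(w_k)$.  We call
$U_k=\mu_k(0)$ and $V_k=\mu_k(1)$ the \emph{blocks of level $k$}, and we put
$N_k=|U_k|+|V_k|$.  Then $(U_0,V_0)=(0,1)$ and
\begin{equation}\label{eq:blocks}
(U_{k+1},V_{k+1})=
\begin{cases}
(U_k,\;U_kV_k)&\text{if }h_{k+1}=\rho,\\
(U_kV_k,\;U_k)&\text{if }h_{k+1}=\sigma.
\end{cases}
\end{equation}
In either case $N_{k+1}=N_k+|U_k|$.  Since $\sigma$ occurs infinitely often,
both $|U_k|$ and $|V_k|$ tend to infinity.

\section{Constructing balanced words}\label{sec:construct}
Let $u$ be an infinite binary word, and let $y_0$ and $y_1$ be periodic words
over disjoint alphabets.  The \emph{colouring} of $u$ by $y_0$ and $y_1$ is
obtained by writing, for each $a$ and $i$, the $i$-th letter of $y_a$ in
place of the $i$-th occurrence of $a$.  The words of \cite{RSV19} are the
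following colourings.
\[
\begin{array}{c|llll}
 & u & \text{slope} & y_0 & y_1\\ \hline
x_3 & c(2,2,2,\ldots) & \sqrt2-1 & (01)^\omega & 2^\omega\\
x_4 & c(2,1,1,\ldots) & 1/\phi^2 & (01)^\omega & (23)^\omega
\end{array}
\]

\begin{lemma}\label{lem:colour}
Let $x$ be the colouring of $u$ by words $y_0,y_1$ having periods $P_0,P_1$.
\begin{enumerate}
\item[(a)] If $rt$ is a repetition in $u$ and $P_a$ divides $|r|_a$ for
$a=0,1$, then $x$ has a repetition with the same exponent.
\item[(b)] Erasing the colours from a repetition in $x$ gives a repetition
$rt$ in $u$.  If $a$ occurs in $t$ and $y_a$ alternates between two distinct
letters, then $|r|_a$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Every factor of $rt$ of length $|r|$ is a conjugate of $r$.  So two $a$'s at
distance $|r|$ in $rt$ take their colours from positions at distance $|r|_a$
in $y_a$.  Both statements follow.
\end{proof}

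A periodic word has \emph{constant gaps} if the positions of each letter form
an arithmetic progression.

\begin{theorem}[Hubert \cite{Hub00}]\label{thm:hubert}
The recurrent aperiodic balanced words are exactly the colourings of Sturmian
words by two words with constant gaps.
\end{theorem}

In particular, $x_3$ and $x_4$ are balanced.  The theorem also gives the
usual reduction for lower bounds.  For any infinite balanced word $x$ there
is a recurrent word all of whose factors occur in $x$ \cite{Fur81}.  This
word is balanced and its critical exponent is at most $E(x)$.  If it is
ultimately periodic, then $E(x)=\infty$.  So in bounding $E(x)$ from below we
may assume that $x$ is the colouring of a Sturmian word $u$ by words with
constant gaps.  A Sturmian word has the same factors as the characteristic
word of the same slope \cite{BS02}, and by exchanging $0$ and $1$ we can make
the slope less than $1/2$.  Thus we may also assume that $u$ has the same
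factors as a characteristic word $c$ with $d_1\ge2$.

\section{Establishing the critical exponents}
The following lemma accounts for all the repetitions in $c$.

\begin{lemma}\label{lem:main}
Let $c$ be a characteristic word with $d_1\ge2$.
\begin{enumerate}
\item[(a)] For every $k$ and every non-empty factor $z$ of $w_k$, the word
$c$ has a repetition with root $\mu_k(z)$ and overhang of length $N_k-2$.
\item[(b)] If $c$ has a repetition with root $r$ and overhang of length $n$,
then there are a level $k$ and a non-empty factor $z$ of $w_k$ such that $r$
is a conjugate of $\mu_k(z)$ and $n\le N_k-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that all infinite binary words $X,Y$ satisfy
\begin{equation}\label{eq:lcp}
\lcp\bigl(\mu_k(X),\mu_k(Y)\bigr)\ge N_k-2,
\end{equation}
with equality if $X$ and $Y$ begin with different letters.  This is clear for
$k=0$.  For the induction step, write $h_{k+1}(X)=0X'$ and $h_{k+1}(Y)=0Y'$.
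If $X$ and $Y$ begin with different letters, then so do $X'$ and $Y'$.  Since
$\mu_{k+1}(X)=U_k\mu_k(X')$, $\mu_{k+1}(Y)=U_k\mu_k(Y')$, and
$N_{k+1}=|U_k|+N_k$, the claim follows.

For (a), take a suffix $zY$ of $w_k$ and apply \eqref{eq:lcp} with $X=zY$.

For (b), consider the levels $k$ for which $w_k$ has a suffix $zY$ such that
\begin{equation}\label{eq:descent}
\mu_k(z)\text{ is a conjugate of }r\qquad\text{and}\qquad
\lcp\bigl(\mu_k(zY),\mu_k(Y)\bigr)\ge n.
\end{equation}
Level $0$ is one of them.  As the blocks are eventually longer than $r$,
there is a largest such $k$.  Suppose that at this level $z$ and $Y$ begin
with the same letter.  If that letter is $1$, then both are preceded by $0$
in $w_k$.  Hence $z=z'0$, and we may replace $(z,Y)$ by $(0z',0Y)$, which
preserves \eqref{eq:descent}.  So we may assume that both begin with $0$.
But every $0$ in $w_k=h_{k+1}(w_{k+1})$ starts the image of a letter.  Thus
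$z=h_{k+1}(\tilde z)$ and $Y=h_{k+1}(\tilde Y)$ for a suffix
$\tilde z\tilde Y$ of $w_{k+1}$, contrary to the maximality of $k$.
Therefore $z$ and $Y$ begin with different letters, and the equality case of
\eqref{eq:lcp} gives $n\le N_k-2$.
\end{proof}

\begin{proposition}\label{prop:x3}
We have $E(x_3)=2+\sqrt2/2$.
\end{proposition}

\begin{proof}
Let $c=c(2,2,2,\ldots)$ and $q_j=|s_j|$.  Since $s_0=0$, $s_1=01$, and
$s_{j+1}=s_j^2s_{j-1}$, every $|s_j|_0$ is odd.  The morphisms
$h_1,h_2,\ldots$ are $\sigma,\rho,\sigma,\rho,\ldots$, so \eqref{eq:blocks}
gives, for $j\ge1$,
\[
(U_{2j-1},V_{2j-1})=(s_j,\,s_{j-1}),\qquad
(U_{2j},V_{2j})=(s_j,\,s_js_{j-1}).
\]
The block $V_{2j}$ has an even number of $0$'s.  By
Lemmas~\ref{lem:main}(a) and~\ref{lem:colour}(a), the word $x_3$ therefore
has a repetition with exponent
\[
e_j=1+\frac{N_{2j}-2}{|V_{2j}|}=2+\frac{q_j-2}{q_j+q_{j-1}}.
\]
The recurrence $q_{j+1}=2q_j+q_{j-1}$ gives
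$q_j+q_{j-1}=\sqrt2\,q_j+(1-\sqrt2)^{j+1}$.  Hence the $e_j$ are less than
$2+\sqrt2/2$ and converge to it.

Now take any repetition in $x_3$ with exponent greater than $2$, and let $rt$
be the corresponding repetition in $c$.  Then $|t|\ge2$, so $t$ contains $0$,
and $|r|_0$ is even by Lemma~\ref{lem:colour}(b).  Choose $k$ and $z$ by
Lemma~\ref{lem:main}(b).  As $N_0=2$, we have $k\in\{2j-1,2j\}$ for some
$j\ge1$.  If $z$ is a letter, parity forces $\mu_k(z)=s_js_{j-1}$.  Otherwise
$z$ contains a $0$ and at least one further letter, so $\mu_k(z)$ contains
the block $s_j$ and at least one further block.  In both cases
$|r|\ge q_j+q_{j-1}$.  Since $|t|\le N_{2j}-2$, the exponent is at most
$e_j$.
\end{proof}

We now show that no ternary balanced word does better.

\begin{proposition}\label{prop:opt3}
If $x$ is an infinite balanced word over at most $3$ letters, then
$E(x)\ge2+\sqrt2/2$.
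\end{proposition}

\begin{proof}
Make the reduction of Section~\ref{sec:construct}.  One of $y_0,y_1$ is
constant.  The other, say $y_a$, has constant gaps and at most two letters,
so it has period $2$.  Call a word $r$ \emph{even} if $|r|_a$ is even.  By
Lemma~\ref{lem:colour}(a), every repetition in $c$ with an even root yields
one in $x$ with the same exponent.

The block $V_k$ is even for infinitely many $k$.  Indeed, at least one of
$U_k$, $V_k$, $U_kV_k$ is even, and each of them equals $V_j$ for some
$j\ge k$, by \eqref{eq:blocks} and because $\sigma$ occurs infinitely often.

Fix such a $k$, and write $U=U_k$, $V=V_k$, and $\tau=|U|/|V|$.  If
$h_{k+1}=\rho$, then $UU=\mu_{k+1}(00)$.  If $h_{k+1}=\sigma$, then the
blocks of level $k+2$ are $UV$ and $UVU$, in some order.  So
Lemma~\ref{lem:main}(a) provides the following repetitions, all with even
roots.
\[
\renewcommand{\arraystretch}{1.3}
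\begin{array}{l|cccl}
 & \text{level }\ell & \text{root }r & N_\ell & 1+N_\ell/|r|\\ \hline
\text{always} & k & V & |U|+|V| & 2+\tau\\
\text{if }h_{k+1}=\rho & k+1 & UU & 2|U|+|V| & 2+1/(2\tau)\\
\text{if }h_{k+1}=\sigma & k+2 & UVU & 3|U|+2|V| & 2+(\tau+1)/(2\tau+1)
\end{array}
\]
The three entries in the last column all equal $2+\sqrt2/2$ at
$\tau=\sqrt2/2$.  The first increases with $\tau$ and the other two decrease.
Hence one of the two rows that apply has $1+N_\ell/|r|\ge2+\sqrt2/2$.  The
exponent of that repetition is $1+N_\ell/|r|-2/|r|$, and $2/|r|$ tends to $0$
as $k\to\infty$.
\end{proof}

\begin{proposition}\label{prop:x4}
We have $E(x_4)=1+\phi/2=(5+\sqrt5)/4$.
\end{proposition}

\begin{proof}
Let $c=c(2,1,1,\ldots)$ be the Fibonacci word.  Here $h_k=\sigma$ and $w_k=c$
for all $k$.  Thus $|U_k|=F_{k+2}$ and $N_k=F_{k+3}$, where
$F_1=F_2=1,F_3=2,\ldots$ are the Fibonacci numbers.  By
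Lemma~\ref{lem:main}(a) with $z=00$, and Lemma~\ref{lem:colour}(a), the word
$x_4$ has a repetition with exponent
\[
e_k=1+\frac{F_{k+3}-2}{2F_{k+2}}.
\]
Since $F_{k+3}=\phi F_{k+2}+(1-\phi)^{k+2}$, the $e_k$ are less than
$1+\phi/2$ and converge to it.

Now take any repetition in $x_4$ with exponent greater than $1$, and let $rt$
be the corresponding repetition in $c$.  Suppose that $t$ contains both
letters.  Then $|r|_0$ and $|r|_1$ are even by Lemma~\ref{lem:colour}(b).
Choose $k$ and $z$ by Lemma~\ref{lem:main}(b).  For every binary word $v$ we
have $|\sigma(v)|_0=|v|_0+|v|_1$ and $|\sigma(v)|_1=|v|_0$, so if both letter
counts of $\sigma(v)$ are even, then so are those of $v$.  Hence $|z|_0$ and
$|z|_1$ are even.  As $z$ is non-empty and avoids $11$, it contains at least
two $0$'s.  Thus $|r|\ge2F_{k+2}$, and the exponent is at most $e_k$.

Suppose instead that $t$ uses only one letter.  The word $c=\sigma(c)$ avoids
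$11$, and therefore also $000$, so $t\in\{0,1,00\}$.  If $|t|=1$, then
$|r|\ge2$, because adjacent letters of $x_4$ are different.  If $t=00$, then
$|r|\ge3$, because $c$ avoids $000$.  So the exponent is at most
$5/3<1+\phi/2$.
\end{proof}

This completes the proof of the three results stated in the introduction.
For arbitrary balanced words over $4$ letters, the 2018 preprint of
\cite{RSV19} obtains the lower bound $1.8088$ by a computer search.  The
exact minimum is now known to be $1+\phi/2$ (see, e.g., \cite{DOP23}).  We
end this section by deducing this from Lemma~\ref{lem:main} as well.

\begin{proposition}\label{prop:opt4}
If $x$ is an infinite balanced word over at most $4$ letters, then
$E(x)\ge1+\phi/2$.
\end{proposition}

\begin{proof}
Make the reduction of Section~\ref{sec:construct}.  Suppose first that $y_0$
and $y_1$ each have at most two letters, and hence period $2$.  Put
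$\lambda_k=N_k/|U_k|$.  Applying Lemmas~\ref{lem:main}(a)
and~\ref{lem:colour}(a) to the root $U_kU_k$ gives
$E(x)\ge1+\lambda_k/2-1/|U_k|$.  Since $|U_{k+1}|\le N_k$, we have
$\lambda_{k+1}\ge1+1/\lambda_k$.  Thus
$\max(\lambda_k,\lambda_{k+1})\ge\phi$ for every $k$, and the bound follows.

Otherwise some $y_a$ has three letters and the other word is constant.  The
reciprocals of the gaps of $y_a$ sum to $1$, so the gaps are $(3,3,3)$,
$(2,4,4)$, or $(2,3,6)$.  The last is impossible, since progressions with
differences $2$ and $3$ must meet.  So $y_a$ has period $P\in\{3,4\}$.  As in
the proof of Proposition~\ref{prop:opt3}, choose a large $k$ such that
$j=|V_k|_a$ is even, and put $i=|U_k|_a$.  Then $P$ divides one of
\[
i,\qquad j,\qquad i+j,\qquad 2i+j.
\]
Indeed, suppose it divides neither $i$ nor $j$.  For $P=3$, the last three
numbers then cover all residues.  For $P=4$ we have $j\equiv2\pmod4$, so $4$
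divides $i+j$ if $i$ is even and $2i+j$ if $i$ is odd.  By \eqref{eq:blocks},
each of the four numbers is $|B|_a$ for a block $B$ of some level
$\ell\ge k$.  The same two lemmas, applied to a block $B$ with $P$ dividing
$|B|_a$, give $E(x)\ge1+(N_\ell-2)/|B|\ge2$.
\end{proof}

\section{Future work}
The least critical exponent of a balanced word over $d$ letters is known to
be $(d-2)/(d-3)$ for $5\le d\le10$; see \cite{BS19,DDP23} and the references
there.  Those proofs are computer-assisted.  Lemma~\ref{lem:main} applies to
the Sturmian words involved, but the congruences have larger moduli and more
short overhangs must be examined separately.  It would be interesting to know
whether these cases also have proofs as short as the ones given here.

\end{document}
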